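\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Counterexamples to the Bahri--Xu conjecture in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interaction energy
\[
E(x,u)=\sum_{i\neq j}\frac{u_iu_j}{|x_i-x_j|^{\alpha}},\qquad x_i\in\RR^m,\quad u_i\in\RR,
\]
of finitely many bubbles of either sign. The Bahri--Xu conjecture, in the form stated for all $m$ by Chen, Ge, Jia and Lu, is a lower bound for the gradient of $E$ when $\alpha=1$. We disprove it: for every integer $\alpha\geq1$ and all large $m$, the function $E$ has a critical point with $u\neq0$. The analogous statement for the Yamabe equation in $\RR^n$, where $\alpha=n-2$ and $m=n$, is also false. For $n=6$, a regular polygon with eleven vertices and two further points give a counterexample. The three-dimensional case of the conjecture remains open.
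\end{abstract}

\maketitle

\section{Introduction}

The positive solutions of the Yamabe equation
\begin{equation}\label{E.Yamabe}
-\Delta w=|w|^{\frac4{n-2}}w\quad\text{in }\RR^n,\qquad n\geq3,
\end{equation}
are the \emph{bubbles}
\[
U_{\delta,\xi}(y)=\Big(\frac{\sqrt{n(n-2)}\,\delta}{\delta^2+|y-\xi|^2}\Big)^{\frac{n-2}2},\qquad \delta>0,\quad \xi\in\RR^n.
\]
Sign-changing solutions exist in abundance \cite{Ding,dPMPP1,dPMPP2}. To study them by Morse theory, one has to understand the energy functional $J$ of \eqref{E.Yamabe} near sums $\sum_{i=1}^p\pm U_{\delta_i,x_i}$ of concentrated bubbles, where compactness is lost.

This leads to a finite-dimensional problem. Given $\alpha>0$ and distinct points $x_1,\dots,x_p\in\RR^m$, $p\geq2$, let $A$ be the matrix with zero diagonal and entries $|x_i-x_j|^{-\alpha}$ off the diagonal. For $u\in\RR^p$, put $E(x,u):=u^TAu$. Take $m=n$, $\alpha=n-2$ and $u_i=\pm\delta_i^{(n-2)/2}$. Then the energy of the sum above is, to leading order, a constant minus a positive multiple of $E(x,u)$.

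If all the $u_i$ have the same sign, then $Au\neq0$, and this controls the gradient of $J$. With both signs present, $Au$ may vanish, and one hopes that the derivatives with respect to the points take over. In their work on the Morse lemma at infinity for sign-changing functions, Bahri and Xu \cite{BX} proposed the following inequality.

\begin{conjecture*}
Let $\alpha=1$. There is $c=c(p,m)>0$ such that
\begin{equation}\label{E.BX}
|Au|^2+\max_{1\leq i\leq p}\Big|u^T\frac{\partial A}{\partial x_i}u\Big|\geq c\sum_{i\neq j}\frac{u_j^2}{|x_i-x_j|^2}
\end{equation}
for all distinct $x_1,\dots,x_p\in\RR^m$ and all $u\in\RR^p$.
\end{conjecture*}

Bahri and Xu were concerned with $m=3$. The statement for arbitrary $m$ is that of Chen, Ge, Jia and Lu \cite{CGJL}. The inequality was verified for $p\leq3$ in \cite{BX,Xu}. In \cite{CGJL} it was proved for $m=1$ and every $p$, and for $p\leq5$ and every $m$. To our knowledge, no counterexample was known in any dimension.

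We show that the left-hand side of \eqref{E.BX} can vanish. Think of $u_i$ as a charge at $x_i$, and set
\[
V_i(y):=\sum_{j\neq i}\frac{u_j}{|y-x_j|^\alpha},\qquad\text{so that}\qquad (Au)_i=V_i(x_i),\quad u^T\frac{\partial A}{\partial x_i}u=2u_i\nabla V_i(x_i).
\]
We call $(x,u)$ an \emph{$\alpha$-equilibrium} if all the charges are nonzero and
\begin{equation}\label{E.equilibrium}
V_i(x_i)=0,\qquad \nabla V_i(x_i)=0,\qquad i=1,\dots,p.
\end{equation}
Equivalently, $(x,u)$ is a critical point of $E$ with no zero charge. Our main result is the following.

\begin{theorem}\label{T.main}
For every integer $\alpha\geq1$ there is an $\alpha$-equilibrium in some Euclidean space. Consequently, there are $m_0$ and $p_0$ such that the conjecture is false whenever $m\geq m_0$ and $p\geq p_0$.
\end{theorem}

For $m=2k+1$, the kernel $|y|^{-1}$ is a multiple of the fundamental solution of $(-\Delta)^k$. The case $\alpha=1$ therefore concerns the interaction of bubbles for the critical equation $(-\Delta)^kw=w^{4k+1}$ in $\RR^{2k+1}$.

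There is a second way to extend the question beyond dimension three: keep the equation \eqref{E.Yamabe}, and ask whether $\RR^n$ contains an $(n-2)$-equilibrium. Here we have a small, explicit example.

\begin{theorem}\label{T.six}
Place the charge $-1$ at each of the points
\[
\Big(\cos\frac{2\pi j}{11},\ \sin\frac{2\pi j}{11},\ 0\Big),\qquad j=1,\dots,11,
\]
and the charge $44$ at each of the points $(0,0,\pm1)$. These thirteen charges form a $4$-equilibrium in $\RR^3\subset\RR^6$.

Moreover, let $n=6$ and $\sigma_\mu:=\sum_{i=1}^{13}\operatorname{sgn}(u_i)\,U_{\mu\sqrt{|u_i|},\,x_i}$. There are $\phi_\mu\in\dot H^1(\RR^6)$ such that
\[
\|\phi_\mu\|=O(\mu^4|\log\mu|),\qquad \|J'(\sigma_\mu+\phi_\mu)\|=O(\mu^6|\log\mu|)\qquad\text{as }\mu\to0^+.
\]
\end{theorem}

By comparison, for a configuration which is not an equilibrium, the same construction gives a gradient of size at least $c\mu^5$; see Proposition \ref{P.gradient}.

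We do not decide the case $\alpha=1$, $m=3$. The numbers $m_0$ and $p_0$ can be computed from the proof, but they are very large and we have not tried to reduce them. Remark \ref{R.three} shows that $\RR^3$ contains an $\alpha$-equilibrium for some $\alpha\in(1,2)$, so a proof of the three-dimensional case would have to depend on the value of the exponent.

\subsection{Strategy of the proof}
Since $E$ is quadratic in $u$, it vanishes at each of its critical points. We thus need a critical point of $E$ on $\{|u|=1\}$ whose critical value is exactly zero. This is one condition too many, and no continuous parameter is available to meet it. We meet it with integer parameters.

The first step is a reduction by symmetry. We put the points on the unit sphere, in regular pieces called blocks, which lie in mutually orthogonal subspaces. The regularity of the blocks removes the tangential forces, and invariance under the Kelvin transform ties the radial force to the potential. Each block $X$ then has a weight $t(X)\in\RR$, and \eqref{E.equilibrium} reduces to the single equation
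\begin{equation}\label{E.scalar}
t(X_1)+\dots+t(X_N)=1.
\end{equation}
The use of regular polygons together with the Kelvin transform is due to del Pino, Musso, Pacard and Pistoia \cite{dPMPP1}. Polygons in orthogonal planes appear in \cite{dPMPP2} and in the work of Clapp, Pistoia and Weth \cite{CPW}. Our blocks are balanced sets in the sense of Leech \cite{Leech}. One family of them comes from strongly regular graphs, a source of balanced sets used by Cohn, Elkies, Kumar and Sch\"urmann \cite{CEKS}.

The second step is arithmetic. Blocks may be repeated, so \eqref{E.scalar} asks whether $1$ lies in the additive semigroup generated by the weights. For odd $\alpha$ our weights are irrational, and their Galois conjugates must satisfy \eqref{E.scalar} as well. We combine blocks from three quadratic fields with one block from their compositum to obtain a negative rational number. It follows that the semigroup contains a lattice. A solution of Pell's equation then provides an element congruent to $1$ modulo this lattice.

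\subsection{Organization of the paper}
Section \ref{S.four} contains the reduction to \eqref{E.scalar} and the proof of Theorem \ref{T.six}. In Section \ref{S.general} we construct further blocks, study their weights and prove Theorem \ref{T.main}.

\section{The case $\alpha=4$}\label{S.four}

In this section we prove Theorem \ref{T.six}. The first subsection is valid for every $\alpha>0$. Throughout the paper we write $\beta:=\alpha/2$.

\subsection{Reduction to a scalar equation}
A \emph{block} is a nonempty finite subset $X$ of the unit sphere of a Euclidean space with the following properties:
\begin{itemize}
\item[(B1)] $\sum_{y\in X}y=0$.
\item[(B2)] For every $c\in\RR$ and $x\in X$, the number of points $y\in X$ with $x\cdot y=c$ does not depend on $x$, and the sum of these points is a multiple of $x$.
\end{itemize}
For a block $X$ and any $x\in X$ we define
\[
s(X):=\frac1{|X|}\sum_{y\in X\setminus\{x\}}(1-x\cdot y)^{-\beta},\qquad t(X):=\frac1{1-s(X)}.
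\]
By (B2), $s(X)$ does not depend on $x$. The \emph{weight} $t(X)$ is defined when $s(X)\neq1$.

The regular polygon $P_k\subset\RR^2$ is a block. So is the regular simplex $S_k\subset\RR^{k-1}$, $k\geq2$, which consists of $k$ unit vectors with mutual scalar products $-1/(k-1)$. For these,
\begin{equation}\label{E.basic}
s(P_k)=\frac1{2^\beta k}\sum_{j=1}^{k-1}\Big(\sin\frac{\pi j}k\Big)^{-\alpha},\qquad s(S_k)=\Big(1-\frac1k\Big)^{1+\beta}.
\end{equation}

\begin{proposition}\label{P.reduction}
Let $X_1,\dots,X_N$ be blocks satisfying \eqref{E.scalar}. Place them in mutually orthogonal subspaces, and give each point of $X_a$ the charge $t(X_a)/|X_a|$. The result is an $\alpha$-equilibrium.
\end{proposition}

\begin{proof}
The points are distinct unit vectors and the charges are nonzero. Let $x_i\in X_a$. We have $|x_i-x_j|^2=2(1-x_i\cdot x_j)$, and $x_i\cdot x_j=0$ if $x_j\notin X_a$. Hence
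\[
2^\beta V_i(x_i)=t(X_a)s(X_a)+\sum_{b\neq a}t(X_b)=\sum_{b=1}^Nt(X_b)-1=0.
\]
Next, consider
\[
\nabla V_i(x_i)=-\alpha\sum_{j\neq i}u_j\frac{x_i-x_j}{|x_i-x_j|^{\alpha+2}}.
\]
The contribution of $X_a$ is a multiple of $x_i$ by (B2). The contribution of each other block is a multiple of $x_i$ by (B1). Finally, since $x_i\cdot(x_i-x_j)=\frac12|x_i-x_j|^2$,
\[
x_i\cdot\nabla V_i(x_i)=-\beta V_i(x_i)=0.
\]
Thus $\nabla V_i(x_i)=0$.
\end{proof}

\begin{remark}\label{R.three}
The function $E$ is invariant under translations of the points and under the inversion $(x_i,u_i)\mapsto(x_i/|x_i|^2,\,u_i/|x_i|^\alpha)$. Inverting at an unoccupied point of the sphere therefore turns an equilibrium on the unit sphere of $\RR^{m+1}$ into one in $\RR^m$.

For instance, $s(P_8)=0.991\ldots$ for $\alpha=1$, while $s(P_8)=21/16$ for $\alpha=2$. So $s(P_8)=1$ for some $\alpha\in(1,2)$. For this exponent, the computation above shows that two octagons in orthogonal planes of $\RR^4$, with charges $1$ and $-1$ respectively, form an equilibrium. This gives an equilibrium of sixteen points in $\RR^3$.
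\end{remark}

\subsection{Expansion of the gradient}
Let $n=6$ and $\alpha=4$. We write $\|w\|:=\|\nabla w\|_{L^2}$ and $\|w\|_r:=\|w\|_{L^r}$. Then
\[
J(w)=\frac12\|w\|^2-\frac13\int_{\RR^6}|w|^3,\qquad U_{\delta,\xi}(y)=\frac{24\,\delta^2}{(\delta^2+|y-\xi|^2)^2},\qquad \int_{\RR^6}U_{\delta,\xi}^2=\kappa\delta^2
\]
for a constant $\kappa>0$. Fix distinct points $x_1,\dots,x_p\in\RR^6$ and nonzero charges $u_i$. For small $\mu>0$, set
\[
\delta_i:=\mu\sqrt{|u_i|},\qquad \varepsilon_i:=\operatorname{sgn}u_i,\qquad U_i:=U_{\delta_i,x_i},\qquad \sigma:=\sum_i\varepsilon_iU_i.
\]
Let $\cK\subset\dot H^1(\RR^6)$ be the span of the functions
\[
Z_{i,0}:=\delta_i\,\partial_\delta U_{\delta_i,x_i},\qquad Z_{i,l}:=\delta_i\,\partial_{\xi_l}U_{\delta_i,x_i},\qquad 1\leq i\leq p,\quad 1\leq l\leq6.
\]
They satisfy $-\Delta Z_{i,l}=2U_iZ_{i,l}$ and $|Z_{i,l}|\leq CU_i$ for $0\leq l\leq 6$. Their Gram matrix converges to a positive diagonal matrix as $\mu\to0$. The next result is a standard Lyapunov--Schmidt computation, which we include for completeness.

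\begin{proposition}\label{P.gradient}
For small $\mu$ there is $\phi\in\cK^\perp$ with $\|\phi\|=O(\mu^4|\log\mu|)$ such that $J'(\sigma+\phi)$ vanishes on $\cK^\perp$ and
\begin{align*}
J'(\sigma+\phi)Z_{i,0}&=-48\kappa\,|u_i|\,V_i(x_i)\,\mu^4+O(\mu^6|\log\mu|),\\
J'(\sigma+\phi)Z_{i,l}&=-24\kappa\,|u_i|^{3/2}\,\partial_lV_i(x_i)\,\mu^5+O(\mu^6|\log\mu|),\qquad 1\leq l\leq6.
\end{align*}
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cK^\perp$, let $f(\tau):=|\tau|\tau$, and define
\[
L\phi:=\phi-2(-\Delta)^{-1}(|\sigma|\phi),\qquad R:=f(\sigma)-\sum_i\varepsilon_iU_i^2,\qquad Q(\phi):=f(\sigma+\phi)-f(\sigma)-2|\sigma|\phi.
\]
The gradient of $J$ at $\sigma+\phi$ is $L\phi-(-\Delta)^{-1}(R+Q(\phi))$.

\medskip
\noindent\emph{Step 1. For small $\mu$, the operator $\Pi L$ has a uniformly bounded inverse on $\cK^\perp$.}
It is a compact perturbation of the identity, so an a priori bound suffices. Suppose that, along a sequence $\mu\to0$, there are $\phi\in\cK^\perp$ with $\|\phi\|=1$ and $L\phi=z+o(1)$, where $z\in\cK$. Then $z$ is bounded.

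Fix $i$ and rescale by $w\mapsto\delta_i^2w(x_i+\delta_i\,\cdot\,)$. Along a subsequence, $\phi$ and $z$ have weak limits $\tilde\phi$ and $\tilde z$, and
\[
L_0\tilde\phi:=\tilde\phi-2(-\Delta)^{-1}(U_{1,0}\tilde\phi)=\tilde z.
\]
The kernel of the self-adjoint operator $L_0$ is spanned by the derivatives of $U_{\delta,\xi}$ with respect to $\delta$ and $\xi$ at $(1,0)$; see \cite{BE}. Hence $\tilde z\in\ker L_0$ and $\tilde\phi\perp\ker L_0$. This forces $\tilde z=0$ and then $\tilde\phi=0$. Since $U_{1,0}\in L^3$, we get $\int U_i\phi^2\to0$ for each $i$. But then
\[
1=\langle L\phi,\phi\rangle+2\int|\sigma|\phi^2=o(1),
\]
a contradiction.

\medskip
\noindent\emph{Step 2. Construction of $\phi$.}
We have $|R|\leq C\sum_{i\neq j}U_iU_j$, and $\|U_iU_j\|_{3/2}\leq C\mu^4|\log\mu|$ for $i\neq j$. Moreover, $|Q(\phi)|\leq\phi^2$ and
\[
\|Q(\phi_1)-Q(\phi_2)\|_{3/2}\leq C(\|\phi_1\|+\|\phi_2\|)\|\phi_1-\phi_2\|.
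\]
By Step 1 and the contraction principle, the equation $\Pi L\phi=\Pi(-\Delta)^{-1}(R+Q(\phi))$ has a solution $\phi\in\cK^\perp$ with $\|\phi\|\leq C\mu^4|\log\mu|$.

\medskip
\noindent\emph{Step 3. The components along $\cK$.}
Using the equation for $Z_{i,l}$ and the bound $\big||\sigma|-U_i\big|\leq\sum_{j\neq i}U_j$, we find
\begin{align*}
J'(\sigma+\phi)Z_{i,l}&=-\int RZ_{i,l}-2\int(|\sigma|-U_i)\phi Z_{i,l}-\int Q(\phi)Z_{i,l}\\
&=-\int RZ_{i,l}+O(\mu^8|\log\mu|^2).
\end{align*}
Fix balls $B_j$ centered at the $x_j$, with disjoint closures. Since $\int_{B_j}U_j=O(\mu^2)$, the complement of $B_i$ contributes $O(\mu^6)$ to the last integral. In $B_i$ we have $R=2U_iW_i+O(\mu^4)$, where
\[
W_i(y):=\sum_{j\neq i}\varepsilon_jU_j(y)=24\mu^2\big(V_i(x_i)+\nabla V_i(x_i)\cdot(y-x_i)\big)+O\big(\mu^2(\mu^2+|y-x_i|^2)\big).
\]
The two error terms contribute at most
\[
C\mu^6+C\mu^6\int_{B_i}(\mu^2+|y-x_i|^2)^{-3}\,dy=O(\mu^6|\log\mu|).
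\]
By parity, the only remaining integrals which do not vanish are
\[
\int_{B_i}U_iZ_{i,0}=\kappa\delta_i^2+O(\mu^4),\qquad \int_{B_i}U_iZ_{i,l}\,(y-x_i)_l\,dy=\frac\kappa2\delta_i^3+O(\mu^5),\quad 1\leq l\leq6.
\]
Both expansions follow.
\end{proof}

\subsection{Proof of Theorem \ref{T.six}}
The numbers $\cot(\pi j/11)$, $1\leq j\leq10$, are the roots of
\[
\frac{(z+\mathrm i)^{11}-(z-\mathrm i)^{11}}{2\mathrm i}=11\,(z^{10}-15z^8+42z^6-\cdots).
\]
Hence the five numbers $c_j:=\cot^2(\pi j/11)$, $1\leq j\leq5$, satisfy $\sum c_j=15$ and $\sum c_j^2=15^2-2\cdot42=141$. Therefore
\[
\sum_{j=1}^{10}\Big(\sin\frac{\pi j}{11}\Big)^{-4}=2\sum_{j=1}^5(1+c_j)^2=2(5+30+141)=352.
\]
For $\alpha=4$, \eqref{E.basic} gives $s(P_{11})=352/44=8$ and $s(S_2)=1/8$, so that
\[
t(P_{11})+t(S_2)=-\frac17+\frac87=1.
\]
Proposition \ref{P.reduction} yields an equilibrium with charges $-1/77$ on the polygon and $4/7$ at the two poles. Multiplying by $77$ gives the charges in the statement. The second assertion now follows from Proposition \ref{P.gradient}, because all the leading terms there vanish. \qed

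\section{The case of an arbitrary integer $\alpha$}\label{S.general}

In this section we fix an integer $\alpha\geq1$ and prove Theorem \ref{T.main}. Let $\cT$ be the set of finite linear combinations of weights of blocks with nonnegative integer coefficients. Let $\cC$ be the corresponding set with nonnegative rational coefficients. Both sets are closed under addition, and every element of $\cC$ has a positive integer multiple in $\cT$. By Proposition \ref{P.reduction}, our task is to show that $1\in\cT$.

\subsection{Two more families of blocks}
The weight of $S_k$ tends to $+\infty$ as $k\to\infty$. Blocks of negative weight are provided by nets, that is, by Latin square graphs.

\begin{lemma}\label{L.net}
Let $g\geq2$ and $q>1$ be integers with $q\equiv1\pmod{g!}$. There is a block $N_{g,q}$ with
\begin{equation}\label{E.net}
s(N_{g,q})=\Big(1-\frac1q\Big)^{1+\beta}\Big(1+\frac{1-g+g(1-1/g)^{-\beta}}q\Big).
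\end{equation}
For fixed $g$, we have $t(N_{g,q})\to-\infty$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $G:=\ZZ/q\ZZ$ and write $S_q=\{v_a:a\in G\}$. For $1\leq i\leq g$, define $\ell_i:G^2\to G$ by $\ell_i(a,b):=a+ib$. If $i\neq j$, then $i-j$ is invertible in $G$, so $(\ell_i,\ell_j)$ is a bijection of $G^2$. Let $N_{g,q}$ consist of the unit vectors
\[
x(P):=g^{-1/2}\big(v_{\ell_1(P)},\dots,v_{\ell_g(P)}\big)\in(\RR^{q-1})^g,\qquad P\in G^2.
\]
Each $\ell_i$ takes each value $q$ times, which gives (B1).

If $P'\neq P$, the number $\nu$ of indices $i$ with $\ell_i(P')=\ell_i(P)$ is $0$ or $1$, and
\[
1-x(P)\cdot x(P')=\frac{g-\nu}g\cdot\frac q{q-1}>0.
\]
For fixed $P$, there are $g(q-1)$ points $P'$ with $\nu=1$, and $(q-1)(q+1-g)$ with $\nu=0$.

On the set $\{P':\ell_i(P')=\ell_i(P)\}$, every other $\ell_j$ takes each value once. The sum of $x(P')$ over this set thus has $i$-th component $qg^{-1/2}v_{\ell_i(P)}$, and its other components vanish. Adding over $i$ and removing the $g$ occurrences of $P$, we see that the points with $\nu=1$ have sum $(q-g)x(P)$. By (B1), those with $\nu=0$ have sum $-(q-g+1)x(P)$. This proves (B2), and the counts above give \eqref{E.net}.

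Finally, $s(N_{g,q})=1+\gamma/q+O(q^{-2})$ with
\[
\gamma:=g\Big(\Big(1-\frac1g\Big)^{-\beta}-1-\frac\beta g\Big).
\]
By strict convexity, $\gamma>0$. Hence $t(N_{g,q})\to-\infty$.
\end{proof}

\begin{lemma}\label{L.double}
For $k\geq3$, the set $Y_k:=S_k\cup(-S_k)$ is a block, and $s(Y_k)=\xi_k+\eta_k$, where
\[
\xi_k:=\frac12\Big(1-\frac1k\Big)^{1+\beta}+\frac{2^{-\beta}}{2k},\qquad \eta_k:=\frac{k-1}{2k}\Big(\frac{k-1}{k-2}\Big)^\beta.
\]
As $k\to\infty$, we have $\xi_k\to\frac12$, $\eta_k\to\frac12$ and $t(Y_k)\to+\infty$.
\end{lemma}

\begin{proof}
Property (B1) is clear. Given $x\in Y_k$, the other points fall into three classes. There are $k-1$ points with scalar product $-1/(k-1)$ with $x$, and their sum is $-x$. There are $k-1$ points with scalar product $1/(k-1)$, and their sum is $x$. The last point is $-x$. This proves (B2) and the formula for $s(Y_k)$. Expanding, we get
\[
s(Y_k)=1-\frac{1-2^{-\beta-1}}k+O(k^{-2}),
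\]
and the limits follow.
\end{proof}

\subsection{Weights in quadratic fields}
For a squarefree integer $D>1$ and an integer $M\geq1$, set
\[
\cP(D,M):=\{a^2:\ a,b\text{ positive integers},\ a^2-Db^2=1,\ M\mid b\}.
\]
This set is infinite, because Pell's equation with the nonsquare coefficient $DM^2$ has infinitely many solutions. If $k=a^2\in\cP(D,M)$, then
\begin{equation}\label{E.Pell}
k\equiv1\pmod M,\qquad \sqrt{1-\frac1k}=\frac ba\sqrt D.
\end{equation}
For $z\in\QQ(\sqrt D)$, let $\bar z$ denote its conjugate, obtained by replacing $\sqrt D$ with $-\sqrt D$.

\begin{proposition}\label{P.halfplane}
Let $\alpha$ be odd and let $D>1$ be squarefree. Every $z\in\QQ(\sqrt D)$ with $\bar z>0$ belongs to $\cC$.
\end{proposition}

\begin{proof}
Fix $g\in\cP(D,1)$ and let $q\to\infty$ in $\cP(D,g!)$. Since $\alpha$ is odd, \eqref{E.Pell} shows that $(1-1/q)^{1+\beta}$ and $(1-1/g)^{-\beta}$ are rational multiples of $\sqrt D$. By \eqref{E.basic} and \eqref{E.net}, the numbers $s(S_q)$ and $s(N_{g,q})$ lie in $\QQ(\sqrt D)$, and their conjugates tend to $-1$. So the weights $t_+:=t(S_q)$ and $t_-:=t(N_{g,q})$ lie in $\QQ(\sqrt D)$ and satisfy
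\[
t_\pm\to\pm\infty,\qquad \bar t_\pm\to\tfrac12.
\]
For $q$ large we thus have $\bar t_\pm>0$ and
\[
t_-/\bar t_-<z/\bar z<t_+/\bar t_+.
\]
The vectors $(t_\pm,\bar t_\pm)\in\RR^2$ are then linearly independent, and
\[
(z,\bar z)=\lambda_+(t_+,\bar t_+)+\lambda_-(t_-,\bar t_-)
\]
for unique real numbers $\lambda_\pm$, which are positive. Also, $t_+$ and $t_-$ form a basis of $\QQ(\sqrt D)$ over $\QQ$, and the coordinates of $z$ in this basis solve the same linear system. Hence $\lambda_\pm\in\QQ$, and $z\in\cC$.
\end{proof}

\subsection{A lattice of weights}
The weights used in the last proof all have positive conjugates, so inside one quadratic field they cannot add up to a negative rational number. The blocks $Y_k$ remove this obstruction. Put $\mathcal O:=\ZZ$ if $\alpha$ is even, and $\mathcal O:=\ZZ[\sqrt2]$ if $\alpha$ is odd.

\begin{proposition}\label{P.lattice}
There is an integer $M\geq1$ such that $M\mathcal O\subset\cT$.
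\end{proposition}

\begin{proof}
If $\alpha$ is even, then $t(S_2)$ is a positive rational number, and $t(N_{2,q})$ is a negative rational number for large odd $q$. Hence $\pm1\in\cC$, and the claim follows. From now on, $\alpha$ is odd.

\medskip
\noindent\emph{Step 1. A weight in a biquadratic field.}
Let $k=a^2\in\cP(2,1)$ be large, so that $k-1=2b^2$. Then $a$ is odd, and $k-2\equiv7\pmod8$. The squarefree part $d$ of $k-2$ is therefore odd and greater than $1$. Consequently, $F:=\QQ(\sqrt2,\sqrt d)$ has degree four. Put $D_1:=2$, $D_2:=d$ and $D_3:=2d$.

In Lemma \ref{L.double} we have $\xi_k\in\QQ\sqrt2$ and $\eta_k\in\QQ\sqrt{2d}$. Thus $t:=t(Y_k)$ lies in $F$, and we can write
\[
t=r_0+r_1+r_2+r_3,\qquad r_0\in\QQ,\quad r_j\in\QQ\sqrt{D_j}\quad(j=1,2,3).
\]
The four automorphisms of $F$ change the signs of $\xi_k$ and $\eta_k$ independently. Taking the trace of $t$, we obtain
\[
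4r_0=t+\frac1{1-\xi_k+\eta_k}+\frac1{1+\xi_k-\eta_k}+\frac1{1+\xi_k+\eta_k}=t+\frac52+o(1)
\]
as $k\to\infty$ in $\cP(2,1)$. Since $t\to+\infty$, we may fix $k$ with $2r_0<t$, that is,
\begin{equation}\label{E.key}
r_0<r_1+r_2+r_3.
\end{equation}

\medskip
\noindent\emph{Step 2. The number $-1$ belongs to $\cC$.}
By \eqref{E.key}, there are rational numbers $\rho_j<r_j$ with $\rho_1+\rho_2+\rho_3>r_0$. The number $z_j:=-\rho_j-r_j\in\QQ(\sqrt{D_j})$ has conjugate $r_j-\rho_j>0$. By Proposition \ref{P.halfplane}, $z_j\in\cC$. Therefore $\cC$ contains
\[
t+z_1+z_2+z_3=r_0-\rho_1-\rho_2-\rho_3,
\]
which is a negative rational number. So $-1\in\cC$.

\medskip
\noindent\emph{Step 3. Conclusion.}
Proposition \ref{P.halfplane} shows that $1$ and $2\pm\sqrt2$ lie in $\cC$. Together with Step 2, this gives $\pm1,\pm\sqrt2\in\cC$. Clearing denominators, we find $M\geq1$ with $\pm M,\pm M\sqrt2\in\cT$. Hence $M\ZZ[\sqrt2]\subset\cT$.
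\end{proof}

\subsection{Proof of Theorem \ref{T.main}}
Let $M$ be given by Proposition \ref{P.lattice}. Choose $k=a^2\in\cP(2,M)$, with $k-1=2b^2$ and $M\mid b$. By \eqref{E.basic} and \eqref{E.Pell}, the number $s:=s(S_k)$ equals $(b\sqrt2/a)^{\alpha+2}$. Consider the positive integer
\[
N:=k^{\alpha+2}-(k-1)^{\alpha+2}=k^{\alpha+2}(1-s^2).
\]
Then
\[
N\,t(S_k)=k^{\alpha+2}(1+s)=k^{\alpha+2}+(ab\sqrt2)^{\alpha+2}.
\]
We have $k\equiv1\pmod M$, and $(ab\sqrt2)^{\alpha+2}\in M\mathcal O$ for either parity of $\alpha$. Hence $1-N\,t(S_k)\in M\mathcal O\subset\cT$, and
\[
1=N\,t(S_k)+\big(1-N\,t(S_k)\big)\in\cT.
\]
By Proposition \ref{P.reduction}, there is an $\alpha$-equilibrium $(x,u)$. Say that it has $p_0$ points and lies in $\RR^{m_0}$, with $m_0\geq2$. It is also an equilibrium in $\RR^m$ for every $m\geq m_0$.

Now let $\alpha=1$. At $(x,u)$, the left-hand side of \eqref{E.BX} is zero and the sum on the right is positive. This disproves the conjecture for $p=p_0$.

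To treat $p>p_0$, note that the charges have both signs, because $Au=0$. The potential $V(y):=\sum_ju_j|y-x_j|^{-1}$ therefore takes both signs. The complement of a finite set in $\RR^m$ is connected, so $V$ has infinitely many zeros. Add $p-p_0$ of them to the configuration, each with charge $0$. The left-hand side of \eqref{E.BX} is still zero, and the sum on the right is still positive. \qed

\end{document}
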